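# Symmetric Hyperbolic Moment Closures with an H-Theorem on Moving Velocity Meshes

Claude

*Autonomous unpublished manuscript*

## Abstract

This work addresses the closure problem for the Boltzmann equation. The task is to find conservative, Galilean invariant moment systems of arbitrary order that are symmetric hyperbolic at every state, obey the H-theorem and are regular at equilibrium. Maximum entropy closures fail the last requirement. It is shown that they share this defect with every closure of polynomial moments of degree at least three in divergence form that has a convex, invariant entropy on a convex state space.

A hierarchy with all the required properties is then constructed outside this class. Velocity space is divided into a moving ball and its exterior, and the two cells are coupled by the state function of entropy conservative moving mesh schemes. The H-theorem then holds for every motion of the ball, and this freedom is used to choose a mesh equation that symmetrizes the system. The Euler limit, the nonlinear stability of Maxwellians and the convergence of the linearized hierarchy are proven. For relativistic gases, the construction gives Lorentz invariant systems with an H-theorem that are causal at every state.

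## 1 Introduction

Gas flows in micro devices or at high altitude are often too rarefied for the Navier–Stokes equations, while the Boltzmann equation is expensive to solve. Moment methods replace the distribution function by finitely many fields [15, 22, 31]. The structure of the kinetic equation suggests the following requirements for the resulting first order system:

- **(R1)** The unknowns represent a positive distribution function, whose mass, momentum and energy obey local conservation laws.
- **(R2)** The system is symmetric hyperbolic at every state.
- **(R3)** Boltzmann's H-theorem holds.
- **(R4)** The system is invariant under boosts and rotations, and its equilibria are parametrized by density, velocity and temperature alone.
- **(R5)** The state space is open and contains the equilibria, and the coefficients are smooth on it.

The second part of (R4) rules out treating a fixed reference frame as a constant field. The closure problem asks for such systems with moments of arbitrarily high degree.

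Grad's 13-moment system is not hyperbolic on any neighborhood of equilibrium [5]. Levermore's maximum entropy closures [22] satisfy (R1)–(R4) where they are defined. However, Junk [19] discovered that they violate (R5) once the heat flux is a variable: the equilibria lie on the boundary of the state space, and the flux is singular there. Other weight functions do not help, because Galilean invariance forces the weights to be polynomials [20].

Later closures give up other requirements. The regularization of Cai, Fan and Li [6] is globally hyperbolic and leaves divergence form, but it has neither positivity nor a known nonlinear H-theorem. Interpolative and quadrature based closures [25, 11] do not come with an entropy inequality. Closures with a fixed background distribution [1] or fixed velocity cells [9, 17] have an entropy but single out a frame. An entropy inequality for a special 13-field model is given in [29]. Jin and Li [18] obtain hyperbolicity by projecting onto a manifold of distributions, and the other properties then depend on the manifold. To my knowledge, no hierarchy with (R1)–(R5) is available.

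The relativistic problem is similar. Equations of Israel–Stewart type are causal only under restrictions on the dissipative fluxes [2]. The causal first order theory [3] obeys the second law only up to higher order terms. Maximum entropy closures [4] again have the equilibria on the boundary of their domain. A theory valid far from equilibrium exists for pure bulk viscosity [13].

The tool used here comes from numerical analysis. Schnücke, Krais, Bolemann and Gassner [27] extended Tadmor's entropy condition [30] to moving meshes. They evaluate the flux caused by the mesh motion with a two-point state function from [12] and combine it with the geometric conservation law (GCL). As a result, the grid velocity drops out of the entropy balance.

In this paper the moving mesh lives in velocity space. Such meshes are familiar in kinetic computations, e.g. [10], as is entropy maximization cell by cell [9, 17]. The new step is to use the fact that *every* mesh motion is entropy conservative: the mesh equation can be chosen to make the coupled system symmetric. This choice is related to the penalized node equations of moving finite elements [26] and to the projection in [18].

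The construction has a price. The systems contain d + 1 mesh fields besides the moments, and not all equations are in divergence form. All results concern classical solutions. Convergence to the Boltzmann equation with increasing order is proven for the linearized equations only.

Section 2 collects basic facts and proves an obstruction for closures in divergence form. The hierarchy is built in Section 3, where (R1)–(R5) are verified. Section 4 analyzes the systems near equilibrium, and Section 5 treats relativistic gases. Longer proofs are placed in the appendices.

## 2 Basic concepts for moment closures

### 2.1 Entropy analysis for the Boltzmann equation

Let $d\ge2$, $x\in\mathbb T^d$ and $v\in\mathbb R^d$. We put $v^0=1$ and $\partial_0=\partial_t$, and we sum over repeated indices $\mu=0,\dots,d$. The kinetic equation is

$$\mathcal Tf=Q(f),\qquad \mathcal T:=v^\mu\partial_\mu=\partial_t+v\cdot\nabla_x.\tag{2.1}$$

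The collision invariants form the space $\mathcal C=\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}$. The density, velocity and temperature of $f$ are $\rho,u,\theta$, and $M_f$ is the Maxwellian with these parameters.

The operator $Q$ is either the BGK operator $M_f-f$ or the Boltzmann operator with kernel $B=|v-v_*|^\gamma\Theta(\cos\vartheta)$. Here $0\le\gamma\le1$, and $\Theta>0$ is integrable on the sphere. In the second case

$$\int\phi\,Q(f)\,dv=\frac12\iiint B\,ff_*\,(\phi'+\phi_*'-\phi-\phi_*)\,d\sigma\,dv_*\,dv.\tag{2.2}$$

The following facts are classical [7]. They hold for $f=e^\ell$ with a Gaussian upper bound and for measurable $\ell,\phi$ of polynomial growth.

- **(Q1)** $\int\phi\,Q(f)\,dv=0$ for $\phi\in\mathcal C$.
- **(Q2)** $\int\ell\,Q(f)\,dv\le0$. Equality holds only for $\ell\in\mathcal C$, and then $Q(f)=0$.
- **(Q3)** At a Maxwellian $M$, the linearization $\mathcal L\phi=M^{-1}Q'(M)(M\phi)$ is symmetric in $L^2(M\,dv)$, and $\int M\phi\,\mathcal L\phi\,dv<0$ unless $\phi\in\mathcal C$.

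With the entropy function $s(f)=f\log f-f$, the H-theorem reads

$$\partial_\mu\int v^\mu s(f)\,dv=\int\log f\;Q(f)\,dv\le0.\tag{2.3}$$

### 2.2 An obstruction for closures in divergence form

Let $P\supset\mathcal C$ be a finite dimensional, translation invariant space of polynomials. A vector of moments is a linear functional $U\in P^*$. The boost by $a\in\mathbb R^d$ acts by $(T_aU)(\phi)=U(\phi(\cdot+a))$.

A closure in divergence form is symmetrized by the Hessian of a strictly convex entropy $h(U)$. Its equilibria minimize $h$ for given mass, momentum and energy.

**Theorem 2.1.** *Suppose the largest degree in $P$ is $n\ge3$. Let $\mathcal U\subset P^*$ be open, convex and boost invariant, and let $h:\mathcal U\to\mathbb R$ be convex and boost invariant. Suppose $U\in\mathcal U$ has $U(1)>0$ and minimizes $h$ among the states that agree with $U$ on $\mathcal C$. Then $h$ is constant on a segment starting at $U$. In particular, $h$ is not strictly convex.*

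*Proof.* Choose $a\in\mathbb R^d$ such that the functional $E(\phi):=\lim_{\tau\to\infty}\tau^{-n}\phi(\tau a)$ is not zero on $P$. It vanishes on $\mathcal C$, since $n\ge3$. We have $\tau^{-n}T_{\tau a}U\to U(1)E$. Hence, for fixed $\delta>0$,

$$(1-\delta\tau^{-n})\,U+\delta\tau^{-n}\,T_{\tau a}U\;\longrightarrow\;U+\delta\,U(1)E\qquad(\tau\to\infty).$$

For large $\tau$, convexity and invariance show that $h$ is at most $h(U)$ at the states on the left. For small $\delta$ the limit lies in $\mathcal U$, where $h$ is continuous. Thus $h(U+\delta U(1)E)\le h(U)$. The limit agrees with $U$ on $\mathcal C$, so equality holds. ∎

**Remark 2.2.** Placing a small mass at a large velocity is the mechanism found in [19, 8] for the Boltzmann entropy. Theorem 2.1 shows that no other convex entropy avoids it. Closures defined only on a nonconvex neighborhood of the equilibria are not affected.

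## 3 Moment closures on moving velocity meshes

### 3.1 Building blocks for the approximation in velocity space

We fix $R>0$ and a finite dimensional space $P\supset\mathcal C$ of polynomials that is invariant under translations, orthogonal maps and dilations. Examples are the space $P_N$ of all polynomials of degree at most $N\ge2$ and Grad's 13-moment space.

The mesh is described by $\lambda=(b,r)\in\Lambda:=\mathbb R^d\times(0,\infty)$. It has two cells and one interface,

$$\Omega^-=\{|v-b|<Rr\},\qquad\Omega^+=\{|v-b|>Rr\},\qquad\Gamma=\{|v-b|=Rr\}.$$

We set $V=P\times\mathcal C$. A pair $\phi=(\phi^-,\phi^+)\in V$ is identified with the function that equals $\phi^\pm$ on $\Omega^\pm$. Its jump on $\Gamma$ is $[\![\phi]\!]=\phi^+-\phi^-$. The pairs $(\psi,\psi)$ embed $\mathcal C$ in $V$. The ansatz is

$$f=e^\ell,\qquad\ell\in\mathcal O:=\{\ell\in V:\ \text{the coefficient of }|v|^2\text{ in }\ell^+\text{ is negative}\}.\tag{3.1}$$

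The state is $Y=(\ell,\lambda)$, and the state space $\mathcal O\times\Lambda$ is open. Every Maxwellian is of the form (3.1), for every mesh.

The next lemma, proven in Appendix A, shows that every vector of moments realized with mass in both cells has a closure.

**Lemma 3.1.** *Fix $\lambda$. Let $g\ge0$ have finite mass and energy, and positive mass in both cells. Then there is exactly one $\ell\in\mathcal O$ with $\int e^\ell\phi\,dv=\int g\phi\,dv$ for all $\phi\in V$. It satisfies $\int s(e^\ell)\,dv\le\int s(g)\,dv$. The map from $\ell$ to these moments is a diffeomorphism onto an open set.*

**Lemma 3.2.** *Integrals of $f$ times a polynomial over $\Omega^\pm$, and the integrals $\int\phi\,Q(f)\,dv$ with $\phi\in V$, are smooth functions of $Y\in\mathcal O\times\Lambda$.*

*Proof.* The substitution $v=b+rc$ fixes the cells and turns $\ell$ and $\phi$ into piecewise polynomials in $c$ whose coefficients are smooth in $Y$. It commutes with the collision rule and multiplies $B$ by $r^\gamma$. Consider the resulting integrands, including that of (2.2). Each derivative in $Y$ is dominated by an integrable function, locally uniformly in $Y$, because $f$ has a Gaussian bound. For the BGK operator, we also use that the parameters of $M_f$ are smooth functions of the moments of $f$. ∎

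### 3.2 The moment equations on a moving mesh

Let $\lambda=\lambda(x,t)$. A variation $\eta=(\eta_b,\eta_r)\in\mathbb R^{d+1}$ of the mesh displaces $\Gamma$ in the direction of its outward normal $n$ by $\delta(\eta)=n\cdot\eta_b+R\eta_r$. The grid velocity seen by a freely moving particle is

$$\nu=v^\mu\,\delta(\partial_\mu\lambda)\quad\text{on }\Gamma.$$

From now on, derivatives in $x$ and $t$ are taken cell by cell at fixed $v$. For piecewise smooth, rapidly decaying $g$, the transport theorem gives

$$\int\mathcal Tg\,dv=\partial_\mu\int v^\mu g\,dv+\int_\Gamma\nu\,[\![g]\!]\,dS.\tag{3.2}$$

This identity plays the role of the GCL.

The state function in [27, Remark 2.2] is characterized by $[\![s']\!]f^\#=[\![fs'-s]\!]$. For our entropy this is

$$[\![\ell]\!]\,f^\#=[\![f]\!],\qquad f^\#=\int_0^1\exp\big(\ell^-+\tau[\![\ell]\!]\big)\,d\tau.\tag{3.3}$$

Thus $f^\#$ is the logarithmic mean of $f^-$ and $f^+$, cf. [16]. It is a smooth function of $\ell^\pm$.

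We test (2.1) with $\phi\in V$, apply (3.2), and replace both traces of $f$ by $f^\#$. This gives the moment equations

$$\partial_\mu\int v^\mu f\phi\,dv+\int_\Gamma\nu f^\#[\![\phi]\!]\,dS=\int\phi\,Q(f)\,dv\qquad\forall\phi\in V.\tag{3.4}$$

By (3.2) with $g=f\phi$, they are equivalent to the strong form

$$\int f\phi\,\mathcal T\ell\,dv+\int_\Gamma\nu\big(f^\#[\![\phi]\!]-[\![f\phi]\!]\big)\,dS=\int\phi\,Q(f)\,dv\qquad\forall\phi\in V.\tag{3.5}$$

No derivative of $\phi$ occurs in (3.5), so $\phi$ may depend on $x$ and $t$ there.

### 3.3 Conservation and entropy analysis

**Theorem 3.3.** *Let $\lambda$ be any $C^1$ mesh, and let $\ell$ be a $C^1$ solution of (3.4). Then*

$$\partial_\mu\int v^\mu f\psi\,dv=0\qquad\forall\psi\in\mathcal C,$$

*and the H-theorem (2.3) holds. The entropy production vanishes exactly where $f$ is a Maxwellian.*

*Proof.* For $\psi\in\mathcal C$ we have $[\![\psi]\!]=0$. The conservation laws follow from (3.4) and (Q1).

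Next, we take $\phi=\ell$ in (3.5). In each cell $f\ell\,\mathcal T\ell=\mathcal Ts(f)$. By (3.2), the left hand side of (3.5) equals

$$\partial_\mu\int v^\mu s(f)\,dv+\int_\Gamma\nu\big([\![f\ell-f]\!]+f^\#[\![\ell]\!]-[\![f\ell]\!]\big)\,dS.$$

The last bracket is $f^\#[\![\ell]\!]-[\![f]\!]$, which vanishes by (3.3). The remaining claims follow from (Q2). ∎

### 3.4 The mesh equation and symmetric hyperbolicity

For $\phi,\phi'\in V$ and $\eta,\eta'\in\mathbb R^{d+1}$ we define

$$\mathcal M^\mu(\phi,\phi')=\int v^\mu f\phi\phi'\,dv,\qquad\langle\eta,\eta'\rangle=\frac{\eta\cdot\eta'}{r^2},$$

$$\mathcal B^\mu(\phi,\eta)=\int_\Gamma v^\mu\,\delta(\eta)\big(f^\#[\![\phi]\!]-[\![f\phi]\!]\big)\,dS.$$

If $f$ is a Maxwellian, then $f^-=f^+=f^\#$ and therefore $\mathcal B^\mu=0$. The equations (3.5) become

$$\mathcal M^\mu(\phi,\partial_\mu\ell)+\mathcal B^\mu(\phi,\partial_\mu\lambda)=\int\phi\,Q(f)\,dv.\tag{3.6}$$

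The term with $\mathcal B^\mu$ is what prevents symmetry. By Theorem 3.3, we may put its transpose into the mesh equation without affecting conservation or the H-theorem.

Let $\{\phi_i\}$ be an $\mathcal M^0$-orthonormal basis of $V$, and let $\{\eta_j\}$ be an orthonormal basis for $\langle\cdot,\cdot\rangle$. We fix constants $\kappa_0,\omega>0$ and set

$$\Xi^2=\sum_{i,j}\mathcal B^0(\phi_i,\eta_j)^2,\qquad\kappa=\kappa_0\rho+\Xi^2,\qquad\lambda_f=(u,\sqrt\theta).\tag{3.7}$$

The number $\Xi$ is a Hilbert–Schmidt norm and does not depend on the bases. With $b^0=1$, the mesh equation is

$$\kappa\,\big\langle\eta,\ b^\mu\partial_\mu\lambda-\omega(\lambda_f-\lambda)\big\rangle+\mathcal B^\mu(\partial_\mu\ell,\eta)=0\qquad\forall\eta\in\mathbb R^{d+1}.\tag{3.8}$$

The first term drives the ball toward the local velocity and thermal speed. The second term vanishes in equilibrium.

The closure is the system (3.6), (3.8). For $Z=(\phi,\eta)$ and $Z'=(\phi',\eta')$ we put

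$$\mathcal A^\mu(Z,Z')=\mathcal M^\mu(\phi,\phi')+\mathcal B^\mu(\phi,\eta')+\mathcal B^\mu(\phi',\eta)+\kappa\,b^\mu\langle\eta,\eta'\rangle.\tag{3.9}$$

Adding the two equations shows that the closure is equivalent to

$$\mathcal A^\mu(Z,\partial_\mu Y)=\int\phi\,Q(f)\,dv+\kappa\omega\langle\eta,\lambda_f-\lambda\rangle\qquad\forall Z\in V\times\mathbb R^{d+1}.\tag{3.10}$$

**Theorem 3.4.** *The coefficients and the right hand side of (3.10) are smooth on $\mathcal O\times\Lambda$. At every state, the forms $\mathcal A^\mu$ are symmetric and $\mathcal A^0$ is positive definite.*

*Proof.* Symmetry is visible in (3.9). The forms $\mathcal M^\mu$, the collision integral, $\rho$ and $\lambda_f$ are smooth by Lemma 3.2. The forms $\mathcal B^\mu$ are integrals of smooth functions over a sphere, which the substitution $v=b+rc$ fixes. The form $\mathcal M^0$ is positive definite because $f>0$. In fixed bases, with $\eta$ in Cartesian components,

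$$\Xi^2=r^2\operatorname{tr}\big((\mathcal B^0)^T(\mathcal M^0)^{-1}\mathcal B^0\big).$$

Hence $\kappa$ is smooth.

Let $\alpha=\mathcal M^0(\phi,\phi)^{1/2}$ and $\beta=\langle\eta,\eta\rangle^{1/2}$. The Cauchy–Schwarz inequality gives $|\mathcal B^0(\phi,\eta)|\le\Xi\alpha\beta$. Therefore

$$\mathcal A^0(Z,Z)\ge(\alpha-\Xi\beta)^2+\kappa_0\rho\,\beta^2,\tag{3.11}$$

and the right hand side is positive unless $Z=0$. ∎

The existence theory for quasilinear symmetric hyperbolic systems [21], [23, Chapter 2] now applies without any restriction on the state.

**Corollary 3.5.** *Let $m>d/2+1$ be an integer. For all initial data in $H^m(\mathbb T^d)$ with values in $\mathcal O\times\Lambda$, the system (3.10) has a unique solution in $C([0,T];H^m)\cap C^1([0,T];H^{m-1})$ for some $T>0$. The solution can be continued as long as it is bounded in $H^m$ and stays in a compact subset of $\mathcal O\times\Lambda$.*

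### 3.5 Galilean invariance and free stream preservation

**Theorem 3.6.** *The closure is invariant under boosts and orthogonal transformations. A constant Maxwellian satisfies (3.4) for every mesh motion. The constant solutions of (3.10) are exactly the states $(\log M,\lambda_M)$ with $M$ a Maxwellian.*

*Proof.* A boost acts by

$$\ell\mapsto\ell(t,x-at,v-a),\qquad\lambda\mapsto\lambda(t,x-at)+(a,0).$$

An orthogonal map acts simultaneously on $x$, $v$ and $b$. These transformations preserve $P$ and $\mathcal C$ and map cells to cells. They preserve $dv$, $dS$, $\langle\cdot,\cdot\rangle$, $\mathcal M^0$ and $\mathcal B^0$, and hence $\kappa$. They commute with $Q$, and $\lambda_f$ transforms like $\lambda$.

The last term in (3.8) equals

$$\int_\Gamma\delta(\eta)\big(f^\#[\![\mathcal T\ell]\!]-[\![f\,\mathcal T\ell]\!]\big)\,dS.$$

Thus derivatives enter (3.5) and (3.8) only through the invariant operators $\mathcal T$ and $b^\mu\partial_\mu$. This proves the invariance.

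For a constant Maxwellian, every term in (3.6) vanishes. Conversely, let $Y$ be a constant solution of (3.10). The choice $Z=(\ell,0)$ and (Q2) show that $f$ is a Maxwellian. Then (3.8) gives $\lambda=\lambda_f$. ∎

Theorems 3.3, 3.4 and 3.6 establish (R1)–(R5) for every admissible space $P$.

**Remark 3.7.** No reference temperature or density enters the transport part. Under $f\mapsto\sigma f(t,x/a,v/a)$ and $\lambda\mapsto a\lambda(t,x/a)$ with $a,\sigma>0$, every term of (3.10) except the collision integral is multiplied by $\sigma a^d$. For $d=3$ and the 13-moment space, the system has $13+5+4=22$ unknowns.

## 4 Behavior near equilibrium

Since the equilibria are interior points, the perturbation methods for relaxation systems become available. Throughout, $m>d/2+1$ is an integer.

### 4.1 The Euler limit

Let $(\rho,u,\theta)$ be a smooth solution of the Euler equations for a monatomic gas on $\mathbb T^d\times[0,T]$, with $\rho,\theta>0$. Let $M$ be the corresponding local Maxwellian.

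**Theorem 4.1.** *Suppose $\omega>4\sup|\nabla_xu|$, and replace $Q$ by $Q/\varepsilon$. For all small $\varepsilon$, the solution of (3.10) with initial data $(\log M,\lambda_M)|_{t=0}$ exists on $[0,T]$, and*

$$\sup_{0\le t\le T}\|\ell-\log M\|_{H^m}\le C\varepsilon.$$

The proof follows the method of Yong [32] and is given in Appendix B.

### 4.2 Stability of Maxwellians

Now let $M$ be a constant Maxwellian. Let $\Pi$ be the orthogonal projection of $L^2(M\,dv)$ onto $V$ for the mesh $\lambda_M$.

At a Maxwellian, $\mathcal B^\mu=0$ and $f$ does not depend on $\lambda$. Hence the linearization of (3.10) at $(\log M,\lambda_M)$ is

$$\partial_t\phi=\Pi(-v\cdot\nabla_x+\mathcal L)\phi,\qquad\partial_t\eta+u\cdot\nabla_x\eta=\omega(\lambda_f'\phi-\eta),\tag{4.1}$$

where $\lambda_f'$ is the derivative of $\lambda_f$ with respect to $\ell$.

**Theorem 4.2.** *Suppose $v_k\mathcal C\subset P$ for $k=1,\dots,d$, and suppose $\kappa_0\omega$ is below a threshold that depends on $M$, $P$, $R$, $Q$ and $m$. Consider initial data sufficiently close to $(\log M,\lambda_M)$ in $H^m$, with the same total mass, momentum and energy. Then the solution exists for all $t\ge0$ and converges exponentially in $H^m$ to this equilibrium.*

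The proof is in Appendix C. The condition on $P$ holds for the 13-moment space and for $P_N$ with $N\ge3$.

### 4.3 Convergence of the linearized hierarchy

**Theorem 4.3.** *Let $Q$ be the BGK or the hard sphere operator, and let $P=P_N$. Let $h$ solve the linearized equation $\partial_th=(-v\cdot\nabla_x+\mathcal L)h$ with data $h_0\in X:=L^2(\mathbb T^d\times\mathbb R^d,M\,dx\,dv)$. Let $\phi$ solve (4.1) with data $\Pi h_0$. Then $\phi\to h$ in $X$ as $N,R\to\infty$, uniformly on bounded time intervals.*

*Proof.* The operator $G=-v\cdot\nabla_x+\mathcal L$ and its compression $\Pi G\Pi$ generate contraction semigroups. Moreover, $\mathcal L$ is the sum of a bounded operator and a multiplication by a function of at most linear growth [7]. Therefore the trigonometric polynomials in $x$ with coefficients in $C_c^\infty(\mathbb R^d)$ form a core for $G$.

For $g$ in this core, let $H_Ng$ be its Hermite expansion truncated at degree $N$, and put $g_{N,R}=(H_Ng,0)\in V$. Once $\Omega^-$ contains the support of $g$,

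$$\|(1+|v|)(g_{N,R}-g)\|_X\le\|(1+|v|)(H_Ng-g)\|_X.$$

The right hand side tends to zero. Indeed, Hermite series converge in the Gaussian Sobolev space $H^1(M\,dv)$, whose norm controls the weight $1+|v|$. The same argument applies to $\nabla_xg$.

It follows that $\Pi\to I$ strongly, $g_{N,R}\to g$ and $\Pi Gg_{N,R}\to Gg$. By the Trotter–Kato theorem, these convergences on a core imply strong convergence of the contraction semigroups, uniformly on bounded time intervals. ∎

## 5 Causal closures for relativistic gases

We use units in which the speed of light and the particle mass are one. The momenta lie on the hyperboloid

$$\mathbb H=\{p:\ p\cdot p=1,\ p^0>0\},$$

where the dot now denotes the Minkowski product. The invariant volume element is $d\varpi=d^dp/p^0$. The kinetic equation is $p^\mu\partial_\mu f=Q(f)$, and $\mathcal C=\operatorname{span}\{1,p^0,\dots,p^d\}$. The equilibria are the Jüttner distributions $\exp(\alpha-\beta\cdot p)$ with $\beta$ future timelike.

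We take the relaxation operator $Q=M_f-f$ of Marle type [24]. Here $M_f$ is the Jüttner distribution with $\int(M_f-f)\psi\,d\varpi=0$ for all $\psi\in\mathcal C$. It exists and depends smoothly on these moments by Appendix A. Property (Q1) is immediate, and (Q2) follows from

$$\int\ell\,Q\,d\varpi=-\int(\ell-\log M_f)(f-M_f)\,d\varpi.$$

The construction of Section 3 is changed as follows.

- The quantities $v^\mu$ and $dv$ are replaced by $p^\mu$ and $d\varpi$.
- The space $P$ consists of the polynomials of degree at most $N\ge2$, restricted to $\mathbb H$. For $d=3$ and $N=2$ it has 14 dimensions.
- The set $\mathcal O$ consists of all $\ell\in P\times\mathcal C$ for which $e^{\ell^+}$ is a Jüttner distribution.
- The mesh is $\lambda=(b,r)\in\mathbb H\times(0,\infty)$, and $\Omega^-$ is the geodesic ball with center $b$ and radius $Rr$. The element $dS$ and the normal displacement $\delta(\eta)$ refer to the hyperbolic metric. The form $\langle\cdot,\cdot\rangle$ is the product metric divided by $r^2$.
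- Let $j^\mu=\int p^\mu f\,d\varpi$, $\rho=(j\cdot j)^{1/2}$ and $u=j/\rho$. Define $r_f>0$ by $\cosh r_f=\rho/\!\int f\,d\varpi$, and put $\lambda_f=(u,r_f)$. The difference $\lambda_f-\lambda$ is replaced by the tangent vector $\big(u-(u\cdot b)b,\ r_f-r\big)$.

Finally, let $\{\phi_i\}$ be orthonormal for

$$\underline{\mathcal M}(\phi,\phi')=\int\frac{f\phi\phi'}{2\,b\cdot p}\,d\varpi.$$

We replace $\Xi$ in (3.7) by

$$\Xi^2=2\sum_{\mu=0}^d\sum_{i,j}\mathcal B^\mu(\phi_i,\eta_j)^2,\tag{5.1}$$

where the components are taken in a rest frame of $b$. The sum over $\mu$ is the contraction with the tensor $2b_\mu b_\nu-g_{\mu\nu}$, where $g$ is the Minkowski metric. Hence $\Xi^2$ is a Lorentz scalar.

The notion of causality in the next statement is that of Geroch and Lindblom [14].

**Theorem 5.1.** *The system (3.10) with these changes is Lorentz invariant and has smooth coefficients on its open state space. It conserves particle number and energy-momentum and satisfies the H-theorem. Its constant solutions are the Jüttner distributions with $\lambda=\lambda_f$. At every state, the symmetric form $\xi_\mu\mathcal A^\mu$ is positive definite for every covector $\xi\ne0$ with $\xi_0\ge|(\xi_1,\dots,\xi_d)|$. Hence the system is symmetric hyperbolic in every inertial frame, and all characteristic speeds are smaller than the speed of light.*

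*Proof.* Identity (3.2) holds on $\mathbb H$. The proof of Theorem 3.3 uses only (3.2), (3.3), (Q1) and (Q2), so it carries over. Every object in (3.10) is defined covariantly. Smoothness follows as in Section 3, using geodesic polar coordinates about $b$. The constant solutions are identified as in Theorem 3.6.

For the positivity, we pass to a rest frame of $b$ and normalize $\xi_0=1$. Then $\xi_\mu b^\mu=1$ and $\sum_\mu\xi_\mu^2\le2$. With $\vec p$ the spatial part of $p$,

$$\xi_\mu p^\mu\ge p^0-|\vec p\,|=\frac1{p^0+|\vec p\,|}\ge\frac1{2\,b\cdot p}.$$

Thus $\xi_\mu\mathcal M^\mu\ge\underline{\mathcal M}$. By (5.1) and the Cauchy–Schwarz inequality,

$$|\xi_\mu\mathcal B^\mu(\phi,\eta)|\le\Xi\;\underline{\mathcal M}(\phi,\phi)^{1/2}\,\langle\eta,\eta\rangle^{1/2}.$$

Consequently (3.11) holds for $\xi_\mu\mathcal A^\mu$, with $\underline{\mathcal M}$ in place of $\mathcal M^0$. ∎

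## 6 Conclusions

A hierarchy of moment closures has been constructed that is positive, conservative, Galilean invariant, symmetric hyperbolic at every state and regular at equilibrium, and that satisfies Boltzmann's H-theorem. By Theorem 2.1, this combination is out of reach for polynomial moments in divergence form with a convex, invariant entropy on a convex state space. The relativistic version is causal at every state.

Two observations carry the construction. The moving mesh entropy condition of [27] makes the H-theorem independent of the motion of the velocity cells. The mesh equation is therefore free to absorb the transposed coupling terms.

Three questions remain open: the convergence of the nonlinear hierarchy as $N,R\to\infty$, a theory of discontinuous solutions, and whether the mesh fields can be eliminated without losing hyperbolicity. The practical accuracy of the closures has not been tested numerically.

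## A Proof for Lemma 3.1

We use the standard duality argument for exponential families. The function

$$\Psi(\ell)=\int e^\ell\,dv-\int g\ell\,dv$$

is convex on $V$ and lower semicontinuous by Fatou's lemma. It is finite exactly on $\mathcal O$.

Suppose a sublevel set is unbounded. Since it is closed and convex, it contains a ray $\ell_0+\tau\phi$, $\tau\ge0$, with $\phi\ne0$. There are two cases.

- If $\phi>0$ on a set of positive measure, the first integral grows at least exponentially in $\tau$, while the second is linear in $\tau$.
- Otherwise $\phi\le0$, and $\phi<0$ almost everywhere in one of the cells. Then $-\tau\int g\phi\,dv\to\infty$.

In both cases $\Psi$ is unbounded on the ray, which is a contradiction.

Hence $\Psi$ attains its minimum in the open set $\mathcal O$. The vanishing of its gradient is the moment condition. The Hessian of $\Psi$ is $\mathcal M^0$, which is positive definite. This gives uniqueness and, by the inverse function theorem, the diffeomorphism property. Finally, we integrate the inequality $s(g)\ge s(e^\ell)+\ell\,(g-e^\ell)$. The last term has integral zero because $\ell\in V$. ∎

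The same proof applies on $\mathbb H$, with one cell or two. If $\beta$ is not future timelike, then $\{\beta\cdot p\le1\}$ has infinite volume, since it contains a horoball. So the domain on which $\Psi$ is finite is again open.

## B Proof for Theorem 4.1

**Step 1: the limiting mesh.** Let $\bar\lambda=(\bar b,\bar r)$ solve

$$\partial_t\bar\lambda+\bar b\cdot\nabla_x\bar\lambda=\omega(\lambda_M-\bar\lambda),\qquad\bar\lambda(0)=\lambda_M(0).$$

Along characteristics, $F=\nabla_x\bar b$ satisfies $\dot F=-F^2+\omega(\nabla_xu-F)$. Put $g=\sup|\nabla_xu|$ in the operator norm. Since $\omega>4g$, the norm $|F|$ cannot exceed $2g$. Thus $\bar b$ is smooth on $[0,T]$. The radius solves a linear transport equation, and $\bar r\ge\min\sqrt\theta>0$.

**Step 2: coordinates.** Let $w$ consist of the conserved moments of $f$ together with $\lambda$, and put $z=\ell^--\ell^+\in P$. Then $z=0$ exactly when $f$ is a Maxwellian. The pair $(w,z)$ is a coordinate system near any compact set of such states.

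At $z=0$, the $w$-directions are the vectors $(\phi,\eta)$ with $\phi\in\mathcal C$. The $z$-directions are the vectors $(\phi,0)$ with $\phi\perp\mathcal C$ in $L^2(M\,dv)$. Since $\mathcal B^0=0$ there, the symmetrizer is block diagonal:

$$\mathcal A^0(w,0)=\operatorname{diag}(A_w,A_z).$$

The collision term vanishes at $z=0$. So in these coordinates the system is

$$\partial_tY+\sum_kA_k(Y)\partial_kY=G(Y)+\varepsilon^{-1}K(Y)z$$

with smooth coefficients. By (Q1) and (Q3), $K(w,0)z=(0,-S(w)z)$, and $A_zS$ is positive definite.

**Step 3: an approximate solution.** Let $\bar w$ consist of the Euler solution and $\bar\lambda$. Testing (3.10) with the $w$-directions gives the Euler equations and the equation in Step 1. Hence $(\bar w,0)$ leaves a smooth residual of the form $(0,\varrho)$.

We put $\bar z=-S(\bar w)^{-1}\varrho$. Then $\bar Y=(\bar w,\varepsilon\bar z)$ solves the system up to $O(\varepsilon)$ in every Sobolev norm.

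**Step 4: the error estimate.** Write $e=Y-\bar Y=(e_w,e_z)$, and let $\|\cdot\|_j$ be the $H^j$ norm. Initially $\|e\|_m=O(\varepsilon)$. We work on an interval where $\|e\|_m^2\le\varepsilon$.

The Moser inequalities give

$$K(Y)z-K(\bar Y)\varepsilon\bar z=(0,-S(\bar w)e_z)+\mathcal R,\qquad\|\mathcal R\|_m\le C\|e\|_m\big(\|e_z\|_m+\varepsilon\big).$$

In the maximum norm we also have

$$|\mathcal A^0(Y)-\mathcal A^0(\bar w,0)|\le C(\|e\|_m+\varepsilon),\qquad|\partial_t\mathcal A^0(Y)|\le C(1+\varepsilon^{-1}\|e_z\|_m).$$

For $0\le j\le m$, let

$$E_j=\sum_{|\alpha|=j}\int\mathcal A^0(Y)(\partial^\alpha e,\partial^\alpha e)\,dx.$$

By symmetry and the usual commutator estimates, the transport terms and $G$ contribute at most $C\|e\|_m^2$ to $\dot E_j$. The residual contributes at most $C\varepsilon\|e\|_m$.

In the stiff term we replace $\mathcal A^0(Y)$ by the block diagonal form $\mathcal A^0(\bar w,0)$. Then $\partial^\alpha(S(\bar w)e_z)$ is paired with $\partial^\alpha e_z$ only. With the bounds above and Young's inequality, we obtain

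$$\dot E_j+\frac c\varepsilon\sum_{|\alpha|=j}\|\partial^\alpha e_z\|_0^2\le\frac C\varepsilon\|e_z\|_{j-1}^2+\frac C\varepsilon\|e_z\|_m\|e\|_m^2+C\big(\|e\|_m^2+\varepsilon^2\big).$$

The first term on the right is absent for $j=0$. It is absorbed in the sum $E=\sum_j\sigma^jE_j$ if $\sigma>0$ is small and fixed. Young's inequality absorbs the second term up to $C\varepsilon^{-1}\|e\|_m^4\le C\|e\|_m^2$.

Thus $\dot E\le C(E+\varepsilon^2)$, and Gronwall's lemma gives $\|e\|_m\le C\varepsilon$. For small $\varepsilon$ this improves the assumed bound. By Corollary 3.5 the solution extends to $[0,T]$, and the theorem follows. ∎

## C Proof for Theorem 4.2

Let $e=(\phi,\eta)$ be the deviation from the equilibrium, and let $\phi^\perp$ be the part of $\phi$ orthogonal to $\mathcal C$. The constants $c$ and $C_1$ do not depend on $\kappa_0$ or $\omega$, whereas $C$ may.

Put $E=\sum_{|\alpha|\le m}\int\mathcal A^0(Y)(\partial^\alpha e,\partial^\alpha e)\,dx$. For small $e$, the symmetric energy estimate, (4.1) and (Q3) give

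$$\dot E\le-c\|\phi^\perp\|_m^2-c\kappa_0\omega\|\eta\|_m^2+C_1\kappa_0\omega\|\phi\|_m^2+C\|e\|_m^3.\tag{C.1}$$

For a unit vector $n$, let $A(n)=\Pi\,(v\cdot n)\,\Pi$ on $V$. Suppose $A(n)\psi=\sigma\psi$ with $\psi\in\mathcal C$. Since $(v\cdot n)\psi\in P$, this means $(v\cdot n-\sigma)\psi=0$ on $\Omega^-$, so $\psi=0$. Hence no eigenvector of $A(n)$ lies in the kernel of the nonnegative symmetric matrix $L=-\Pi\mathcal L\Pi$.

Under this condition, the theorem of Shizuta and Kawashima [28] provides smooth, real, skew-symmetric matrices $K(n)$ such that the symmetric part of $K(n)A(n)+L$ is positive definite. We define

$$I=-\sum_{\xi\in\mathbb Z^d\setminus\{0\}}|\xi|^{2m-1}\big(iK(\xi/|\xi|)\hat\phi(\xi),\hat\phi(\xi)\big)_{L^2(M\,dv)}.$$

The function $\phi$ solves the first equation in (4.1) up to a term of size $C\|e\|_m^2$ in $H^{m-1}$. With $\phi_0$ its spatial mean, this yields

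$$\dot I\le-c\|\phi-\phi_0\|_m^2+C_1\|\phi^\perp\|_m^2+C\|e\|_m^3.\tag{C.2}$$

By conservation of mass, momentum and energy, the component of $\phi_0$ in $\mathcal C$ is $O(\|e\|_m^2)$.

We first choose $\sigma_0>0$ small, and then $\kappa_0\omega$ small compared with $\sigma_0$. Then $\mathcal E=E+\sigma_0I$ is equivalent to $\|e\|_m^2$. By (C.1) and (C.2),

$$\dot{\mathcal E}\le-c'\,\mathcal E+C\,\mathcal E^{3/2}$$

for some $c'>0$. For small data $\mathcal E$ decays exponentially, and Corollary 3.5 gives global existence. ∎
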